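# Absence of local integrals of motion in the presence of a small bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disordered chain that interacts with a clean chain of comparable size may be thermalized by it, or may localize it in turn. Exact diagonalization of a fermion ladder by Hyatt, Garrison, Potter and Bauer found delocalization for most parameters, but left open a many-body localized phase at strong disorder and small bath bandwidth. We prove that no such phase exists in the sense of local integrals of motion. For every disorder strength and all nonzero hoppings and interchain couplings, the ladder almost surely does not have a single l-bit. Once arbitrarily weak random density interactions are added, it has no nontrivial conserved operator with tails $O(R^{-3})$. The results extend to half-filled ladders, and to operators that are local only in the infinite-temperature norm, with decay length below $1/\ln 4$. The proofs are nonperturbative and rest on the inelastic scattering of one bath fermion.

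## I. Introduction

Generic isolated quantum systems are expected to obey the eigenstate thermalization hypothesis (ETH) [1], and many-body localization (MBL) [2] is the best-studied exception. Its standard definition is the existence of local integrals of motion (LIOMs), or l-bits: conserved operators that can be approximated in norm on a finite region [3,4]. These have been constructed in strongly disordered chains under an assumption on level statistics [5,6], and unconditionally for certain distributions of weak links [6]. Their existence implies an eigenstate area law and bounded energy transport [6].

These constructions start from a limit in which every degree of freedom is localized. If localized and extended degrees of freedom coexist, the extended ones act as a small bath. Nandkishore [7] argued that a weak bath can itself become localized, and called this the MBL proximity effect. A second possibility is that the bath stays extended while a partial set of LIOMs survives [8].

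Hyatt, Garrison, Potter and Bauer [9] studied this question on a ladder with one disordered and one clean chain. A perturbative estimate, and eigenstate entanglement for up to ten rungs, indicated delocalization in most of parameter space. At strong disorder and small bath hopping the entanglement remained low, and they could not distinguish an MBL phase from a very slow crossover. An experiment [10] and much larger simulations followed. With one bath particle, Refs. [11,12] find signatures of localization at strong coupling, while Ref. [13] argues for slow delocalization. At finite bath density, Ref. [12] finds transport for the moderate couplings it studies.

In this paper we settle the LIOM form of the question for all parameters. Theorem 1 shows that the ladder has no l-bit of any charge, which excludes both the proximity effect and a partial set of l-bits. Theorem 2 shows that an arbitrarily small generic perturbation leaves no nontrivial LIOM of any kind. No stable phase of the ladder can therefore have one.

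The closest earlier arguments are due to De Roeck and Huveneers [14], who noted that ballistic low-density states rule out a *complete* set of LIOMs, and to De Roeck *et al.* [15], who argued heuristically that rare delocalized bubbles destabilize localization. We share their starting point, that every local configuration occurs in a large system. What is new is a proof that not even one LIOM survives. The no-go theorem of Ref. [16] needs a non-Abelian symmetry, which the ladder lacks. Rigorous nonintegrability results [17] concern strictly local densities, and so cannot distinguish MBL from ergodic systems [18]. Constraining conserved charges through scattering goes back to Coleman and Mandula [19]. We also borrow forward analyticity and the high-energy dipole limit from collision theory [20].

Section II defines the model and our diagnostic, and Sec. III develops the scattering analysis. The theorems are stated and proved in Sec. IV, and Sec. V concludes.

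## II. Model and approach

The Hamiltonian of Ref. [9], on rungs $x\in\mathbb Z$, is

$$
H=-\sum_x\left(t_c\,c_x^\dagger c_{x+1}+t_d\,d_x^\dagger d_{x+1}+\text{h.c.}\right)+\sum_x w_x n_{d,x}+V\sum_x n_{c,x}n_{d,x}+H_{\rm intra}.\tag{1}
$$

Here $t_c,t_d>0$, and the $w_x$ are independent and uniform on $[-W,W]$ with $W>0$. We have added an optional term $H_{\rm intra}$, which may be any translation-invariant, finite-range density-density interaction within each chain.

To test stability we also consider

$$
H_g=H+\sum_X g_X\,n_X,\qquad n_X=\prod_{j\in X}n_j ,\tag{2}
$$

where $X$ runs over finite sets of at least two sites of the ladder. The $g_X$ are independent of each other and of $w$, and uniform on $[-s_X,s_X]$. The widths $s_X>0$ are translation invariant and obey $s_X\le \eta_0\,8^{-D}$ when $X$ spans $D$ rungs. They are otherwise arbitrary, so the perturbation may be as weak and as rapidly decaying as one wishes. It does not change the one-particle problem.

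We call the space with $n$ clean and $m$ disordered fermions the sector $(n,m)$. Its basis states $|X\rangle$ are labeled by the occupied sites. Both Hamiltonians are bounded real symmetric matrices in each sector. If $X$ has $n$ clean and $m$ disordered sites, then $n_X=|X\rangle\langle X|$ in the sector $(n,m)$, and $n_X=0$ in sectors with fewer fermions of either species.

### A. Local integrals of motion

The tail of an operator $Q$ is

$$
\epsilon_R(Q)=\min\{\|Q-B\|:\ B\text{ supported on the rungs }|x|\le R\}.\tag{3}
$$

We call $Q$ *quasi-local* if $\epsilon_R(Q)\to0$. We call it *conserved* if it is invariant under the infinite-volume Heisenberg evolution, which exists by Lieb–Robinson bounds [21]. Extensive quantities such as the energy are not quasi-local in this sense.

An operator has charge $(q_c,q_d)$ if it lowers the two particle numbers by these amounts, and is *neutral* if both vanish. An *l-bit* is a quasi-local operator $f$ of definite charge with

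$$
f^2=0,\qquad \{f,f^\dagger\}=1,\qquad f^\dagger f\ \text{conserved}.
$$

Any number-conserving quasi-local dressing of $c_x$ or $d_x$ whose occupation is conserved is an l-bit. We assume no decay rate, and no relation between different l-bits.

Every state of a finite window occurs in some sector. A quasi-local operator that vanishes in all sectors is therefore zero. This is why few-particle states constrain LIOMs, even at half filling (Sec. IV C).

## III. Scattering analysis of interchain coupling

A LIOM cannot detect a distant fermion. Before and after a collision with a bath fermion, its value is thus determined by the target alone, and the collision cannot change that value. We now make this precise.

Let $\chi_R$ project onto the configurations with at least one fermion at $|x|>R$. We call a vector *localized* if $\|\chi_R\psi\|=O(R^{-3})$, and write $\langle x\rangle=1+|x|$.

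**Lemma 1.** *Let $Q$ be neutral, Hermitian and quasi-local. Suppose it vanishes in all sectors $(n',m')\ne(n,m)$ with $n'\le n$ and $m'\le m$. Then $Q$ is compact in the sector $(n,m)$, and an eigenvector there with eigenvalue $\lambda\neq0$ obeys $\|\chi_R\psi\|\le2\epsilon_R(Q)\|\psi\|/|\lambda|$.*

*Proof.* Let $B$ attain the minimum in (3). Averaging over the two $U(1)$ symmetries, we may take $B$ neutral. On the range of $\chi_R$, the window $|x|\le R$ holds the fermions of one of the smaller sectors. There $Q=0$, so the corresponding block of $B$ has norm at most $\epsilon_R$. Hence $\|Q\chi_R\|\le2\epsilon_R$. Since $1-\chi_R$ has finite rank, both claims follow. ∎

We use two standard facts. First, the Stieltjes transform of a finite complex measure has finite boundary values almost everywhere, and these are nonzero almost everywhere unless the measure vanishes. Second, if $\mu_g$ is the spectral measure of $|X\rangle$ for $K+g|X\rangle\langle X|$, then $\int\mu_g(N)\,dg=0$ for every Lebesgue-null set $N$. This is spectral averaging, and its use below follows Refs. [22]. Eigenpairs can be enumerated measurably [23].

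**Lemma 2.** *Let $K$ be $H$ in the sector $(0,1)$, or $H_g$ in any sector other than $(0,0)$ and $(1,0)$. Almost surely:*

*(i) No eigenvector of $K$ has a zero. Hence the eigenvalues are simple and the eigenvectors may be taken real.*

*(ii) An open interval that contains the energy of one localized eigenvector contains the energies of infinitely many.*

*Proof.* (i) Each configuration $Y$ carries its own independent random diagonal term, $g_Y$ or $w_y$. Let $X$ differ from $Y$ by one hop, and let $G(z)=(K-z)^{-1}$. By the rank-one formula, the ratio $G(X,Y;z)/G(Y,Y;z)$ does not depend on the term at $Y$. It is not identically zero, because $K(X,Y)\ne0$. Its boundary value therefore vanishes only on a null set of energies.

Let $P_E$ be an eigenprojection with $P_E(Y,Y)\ne0$. At $E$ the boundary value of the ratio is $P_E(X,Y)/P_E(Y,Y)$. Spectral averaging gives $P_E(X,Y)\neq0$, and hence $P_E(X,X)\ne0$, almost surely for all such $E$. Hops connect all configurations, so every eigenprojection has $P_E(X,X)\ne0$ for every $X$.

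Now, an eigenvector that vanishes at $X$ remains an eigenvector when the term at $X$ is varied. Its energy thus lies in a countable set independent of that term. By spectral averaging, $P_E(X,X)=0$ almost surely on this set, so no such eigenvector exists. Simplicity follows, since a two-dimensional eigenspace would contain a vector with a zero.

(ii) For an interval with rational endpoints, consider the translation-invariant event that the number of such eigenvectors is finite and nonzero. On this event let $p(x)$ be their average particle density on rung $x$, normalized to $\sum_xp(x)=1$. Set $p=0$ otherwise. Then $\mathbb E\,p(x)$ is independent of $x$, and its sum over $x$ is the probability of the event. That probability must be zero. ∎

In the rest of this section, $H$ stands for either Hamiltonian. Let $\psi,\phi$ be distinct, normalized, localized eigenvectors in one sector. Suppose their energies satisfy $|a-b|<\delta$, where $\delta<t_c/2$. For $E\in I=(a-\delta,a+\delta)$, define $k_a,k_b\in(0,\pi)$ by

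$$
E=a-2t_c\cos k_a=b-2t_c\cos k_b .
$$

For $F,\tilde F\in C_c^\infty(I)$, form the wave packets

$$
u_s(x)=\int F(E)\,e^{ik_ax-iEs}dE,\qquad v_s(x)=\int \tilde F(E)\,e^{\pm ik_bx-iEs}dE.\tag{4}
$$

The upper sign describes forward scattering and the lower sign backward scattering. Both packets are bounded, and have constant $\ell^2$ norm. Integration by parts gives $\nu>0$ such that, for every $N$,

$$
|u_s(x)|,\ |v_s(x)|\le C_N\langle s\rangle^{-N}\qquad\text{for }|x|\le\nu|s|.\tag{5}
$$

The same bound holds for all $x\ge0$ for $u_s$ with $s\le0$, and for the backward packet $v_s$ with $s\geq0$.

Put $c^\dagger(u)=\sum_xu(x)c_x^\dagger$, $\Psi_s=c^\dagger(u_s)\psi$ and $\Phi_s=c^\dagger(v_s)\phi$. If $H_{\rm int}$ collects all interaction terms, then

$$
r_s:=(H-i\partial_s)\Psi_s=\sum_xu_s(x)\,[H_{\rm int},c_x^\dagger]\psi,\qquad \frac{d}{ds}\,e^{iHs}\Psi_s=i\,e^{iHs}r_s .\tag{6}
$$

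We define $\tilde r_s$ from $\Phi_s$ in the same way.

Each term of $[H_{\rm int},c_x^\dagger]$ contains the occupation number of another site. The terms that involve a given site and span $D$ rungs have total strength $O(D2^{-D})$. Since $\psi$ is localized,

$$
\|[H_{\rm int},c_x^\dagger]\psi\|\le C\langle x\rangle^{-3},\tag{7}
$$

uniformly in the allowed values of the $g_X$. By (5), $\|r_s\|$ and $\|\tilde r_s\|$ are $O(\langle s\rangle^{-2})$. As in Cook's method [24], the limits $\Psi^\pm=\lim_{s\to\pm\infty}e^{iHs}\Psi_s$ and $\Phi^\pm$ therefore exist. So does the inelastic amplitude

$$
S=\langle\Phi^+,\Psi^-\rangle=\lim_{T\to\infty}\langle\Phi_T,e^{-2iTH}\Psi_{-T}\rangle .\tag{8}
$$

**Lemma 3.** *Let $Q$ be neutral, Hermitian, quasi-local and conserved, with $Q\psi=\lambda\psi$, $Q\phi=\lambda'\phi$ and $\lambda\ne\lambda'$. Then $S=0$. The same holds if the packets are translated in space.*

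*Proof.* The packets tend to zero pointwise as $|s|\to\infty$. A neutral local operator commutes with every $c_x^\dagger$ outside its support, so $\|[Q,c^\dagger(u_s)]\|\to0$, and likewise for $v_s$. Thus $Q\Psi^-=\lambda\Psi^-$ and $Q\Phi^+=\lambda'\Phi^+$, and these vectors are orthogonal. ∎

It remains to show that $S$ does not vanish by accident. The Born approximation is not enough for this, because $V$ may be large and the channel thresholds are dense.

## IV. Results

### A. Uniform interchain coupling

**Theorem 1.** *Fix $t_d,W>0$. For almost every $w$, the following hold for the Hamiltonian (1), for all $t_c>0$, all $V\ne0$ and all $H_{\rm intra}$.*

*(a) Every neutral conserved quasi-local operator acts as one and the same scalar on the vacuum and on all one-particle states.*

*(b) There is no l-bit.*

By (a), every such operator is at norm distance at least $1/2$ from the occupation number of any site or Anderson orbital. At $V=0$ and $H_{\rm intra}=0$, the orbital occupations are themselves conserved.

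We use the theorem of Kunz and Souillard [25]. Almost surely, the sector $(0,1)$ has a complete orthonormal set of eigenfunctions, which we call orbitals, with $|\psi(x)|\le C_\psi e^{-\gamma|x|}$ for a nonrandom $\gamma>0$. Choose $\delta<t_c/2$ so small that $(1-\delta^2/t_c^2)^{1/2}\ge e^{-\gamma/4}$.

**Lemma 4.** *Let $V\neq0$, and let $\psi,\phi$ be orbitals with $0<|a-b|<\delta$. If the forward amplitude (8) vanishes for all $F,\tilde F$, then $\sum_xx\,\phi(x)\psi(x)=0$.*

*Proof.* The collision takes place in the sector $(1,1)$, where $H_{\rm intra}=0$. Let $|x,x\rangle$ be the state with both fermions on rung $x$, and put $G_{xy}(z)=\langle x,x|(H-z)^{-1}|y,y\rangle$. Continue $k_a,k_b$ to the half-strip $\Sigma=\{\operatorname{Re}z\in I,\ \operatorname{Im}z>0\}$, where they have positive imaginary parts. Define

$$
A(z)=V\sum_x\phi(x)\psi(x)e^{i(k_a-k_b)x}-V^2\sum_{x,y}\phi(x)\psi(y)\,e^{-ik_bx+ik_ay}\,G_{xy}(z).\tag{9}
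$$

*Analyticity.* Define $\kappa_0$ by $2t_c\sinh\kappa_0=\operatorname{Im}z$. For $k=k_a$ or $k_b$,

$$
\operatorname{Im}z=2t_c\sin(\operatorname{Re}k)\sinh(\operatorname{Im}k),\qquad |\cos(\operatorname{Re}k)|\le\delta/t_c .
$$

Since $\sinh(\kappa+\theta)\ge e^\theta\sinh\kappa$ for $\kappa,\theta\geq0$, it follows that $\kappa_0\le\operatorname{Im}k\le\kappa_0+\gamma/4$.

Let $\kappa=\max(\kappa_0-\gamma/4,0)$, and conjugate $H$ by $e^{\pm\kappa x_c}$, where $x_c$ is the position of the clean fermion. The result has an anti-Hermitian part of norm at most $2t_c\sinh\kappa\le e^{-\gamma/4}\operatorname{Im}z$. This gives the Combes–Thomas bound [26]

$$
|G_{xy}(z)|\le \frac{e^{-\kappa|x-y|}}{(1-e^{-\gamma/4})\operatorname{Im}z}.
$$

Also $|e^{-ik_bx+ik_ay}|\le e^{\kappa|x-y|+\gamma(|x|+|y|)/2}$. Each term of the double sum in (9) is therefore bounded by

$$
C\,(\operatorname{Im}z)^{-1}\,e^{-\gamma(|x|+|y|)/2}.\tag{10}
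$$

The terms of the single sum are $O(e^{-\gamma|x|})$. Hence $A$ is analytic throughout $\Sigma$, with $|A(z)|\le C(1+1/\operatorname{Im}z)$.

*Boundary values.* In this sector $r_s=V\sum_xu_s(x)\psi(x)|x,x\rangle$. Since $\phi\perp\psi$, we have $\langle\Phi^+,\Psi^+\rangle=0$. Integrating (6) gives

$$
S=-i\int ds\,\langle e^{-iHs}\Phi^+,r_s\rangle,\qquad e^{-iHs}\Phi^+=\Phi_s+i\int_0^\infty d\tau\,e^{iH\tau}\tilde r_{s+\tau}.
$$

The integrals converge absolutely, so we may insert $e^{-\eta\tau}$ and let $\eta\downarrow0$ at the end. Parseval's identity in $s$ then yields

$$
S=-2\pi i\,\lim_{\eta\downarrow0}\int dE\ \overline{\tilde F(E)}\,F(E)\,A(E+i\eta).\tag{11}
$$

This computation produces the momenta at $E$ rather than at $E+i\eta$. The difference is $O(\eta\ln(1/\eta))$, because the orbitals decay exponentially and $\int_I|G_{xy}(E+i\eta)|\,dE\le C\ln(1/\eta)$ by the spectral theorem.

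By hypothesis, then, $A$ has distributional boundary value zero on $I$. An analytic function with at most polynomial growth in $1/\operatorname{Im}z$ and zero boundary value on an interval vanishes identically [27]. Thus $A=0$ on $\Sigma$.

*High-energy limit.* Let $z=a+i\eta$ with $\eta\to\infty$. From $-t_c(e^{ik_a}+e^{-ik_a})=z-a$, and the same equation for $b$,

$$
e^{ik_a}=-\frac{t_c}{z-a}\left[1+O(z^{-2})\right],\qquad e^{i(k_a-k_b)}=1+\frac{a-b}{z}+O(z^{-2}).
$$

Since $\sum_x\phi(x)\psi(x)=0$, the first term of (9) equals $V(a-b)z^{-1}\sum_xx\,\phi(x)\psi(x)+O(z^{-2})$.

By (10), the limit of $z$ times the double sum may be taken term by term. The Neumann series gives $zG_{xx}\to-1$. It also gives $G_{xy}=O(|z|^{-1-2|x-y|})$, because each fermion must hop $|x-y|$ times. The exponential factor is only $O(|z|^{|x-y|})$. So only $x=y$ contributes, and the contribution is $V^2\sum_x\phi(x)\psi(x)=0$. We obtain the exact limit

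$$
\lim_{\eta\to\infty}zA(z)=V(a-b)\sum_xx\,\phi(x)\psi(x),\tag{12}
$$

and its left side is zero. ∎

**Lemma 5.** *Almost surely, $\sum_xx\,\phi(x)\psi(x)\ne0$ for all pairs of distinct orbitals.*

*Proof.* Set $t_d=1$, and suppose the sum vanishes for two orbitals with energies $a\ne b$. The function $j\mapsto\sum_{x>j}(x-j)\phi(x)\psi(x)$ has second difference $\phi(j)\psi(j)$, which is nonzero by Lemma 2. It is therefore nonzero at some $j$. By translation invariance, it suffices to show that the case $j=0$ has probability zero. We fix $w_x$ for $|x|\ge2$, and show that the offending triples $(w_{-1},w_0,w_1)$ form a null set.

Let $\theta_\pm(x;E)$ be the square-summable function on $\pm x\ge1$ that solves the eigenvalue equation at $\pm x\ge2$, with $\theta_\pm(\pm1;E)=1$. When it exists it is unique, by constancy of the Wronskian, and it depends only on $E$ and the fixed potentials. Put $m_\pm(E)=E+\theta_\pm(\pm2;E)$ and

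$$
O_\pm=\sum_{\pm x\ge1}\theta_\pm(x;a)\theta_\pm(x;b),\qquad M_\pm=\sum_{\pm x\ge1}x\,\theta_\pm(x;a)\theta_\pm(x;b).
$$

These are Borel functions of $(a,b)$. Summation by parts gives

$$
m_\pm(a)-m_\pm(b)=(a-b)\,O_\pm .\tag{13}
$$

In particular, $m_\pm$ is Lipschitz on each set $\{E:\|\theta_\pm(\cdot\,;E)\|\le N\}$.

The eigenvalue equations at the three central sites read

$$
\frac{\psi(0)}{\psi(\pm1)}=w_{\pm1}-m_\pm(a),\qquad w_0=a+\sum_\pm\frac1{w_{\pm1}-m_\pm(a)},\tag{14}
$$

and similarly for $\phi$. Define

$$
p_\pm=\frac{\phi(\pm1)\psi(\pm1)}{\phi(0)\psi(0)}=\frac1{[w_{\pm1}-m_\pm(a)]\,[w_{\pm1}-m_\pm(b)]}.\tag{15}
$$

Orthogonality and the vanishing of the dipole sum become

$$
O_-p_-+O_+p_+=-1,\qquad M_-p_-+M_+p_+=0,\tag{16}
$$

where $M_+\ne0$ by the choice of $j$. This linear system has nonzero determinant. Otherwise $(O_-,O_+)$ would be a multiple of $(M_-,M_+)$, and the two equations would be inconsistent. So $(a,b)$ determines $p_\pm$, and (15) leaves at most two values for each of $w_{\pm1}$.

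At least one of $O_\pm$ is nonzero. Suppose $O_+\neq0$; the other case is symmetric. By Fubini's theorem, the possible triples $(a,b,w_{-1})$ form a null set in $\mathbb R^3$.

From such a triple, (13), (15) and the first equation of (16) give $w_1$ as a root of a quadratic, and (14) then gives $w_0$. These formulas use only $m_\pm$, rational operations and one square root. Each branch is Lipschitz on any set where:

- the variables and the norms $\|\theta_\pm\|$ are bounded;
- the denominators are bounded away from zero;
- the discriminant is either zero or bounded away from zero.

Countably many such sets cover all cases. Lipschitz maps into $\mathbb R^3$ send null subsets of $\mathbb R^3$ to null sets, which proves the lemma. ∎

*Proof of Theorem 1.* (a) We may take $Q$ Hermitian and subtract its vacuum value. By Lemma 1, $Q$ is compact in both one-particle sectors. In the sector $(1,0)$ it commutes with an operator that has no eigenvectors, so it vanishes.

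In the sector $(0,1)$ the eigenvalues of $H$ are simple, so every orbital is an eigenvector of $Q$. Suppose $Q\psi=\lambda\psi$ with $\lambda\ne0$. By compactness, only finitely many orbitals share this eigenvalue. Lemma 2(ii) then supplies an orbital $\phi$ with $|a-b|<\delta$ and a different eigenvalue of $Q$. Lemmas 3 and 4 give $\sum_xx\,\phi(x)\psi(x)=0$, contradicting Lemma 5. The exceptional set of $w$ does not depend on $t_c$, $V$ or $H_{\rm intra}$.

(b) Let $f$ be an l-bit of charge $(q_c,q_d)$, and put $P=f^\dagger f$. We first determine the possible charges. Let $\omega$ be the product state with densities $\rho_c,\rho_d\in(0,1)$ and fugacities $\zeta_\alpha=\rho_\alpha/(1-\rho_\alpha)$. It satisfies $\omega(f^\dagger f)=\zeta_c^{q_c}\zeta_d^{q_d}\,\omega(ff^\dagger)$, so

$$
\omega(P)=\left(1+\zeta_c^{-q_c}\zeta_d^{-q_d}\right)^{-1}.\tag{17}
$$

On the other hand, $P$ is within distance less than one of a local neutral projection. The two are therefore conjugate by a neutral quasi-local unitary. Since $\omega$ is a trace on neutral operators, $\omega(P)$ is a polynomial in $\rho_c,\rho_d$.

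Setting one density to $1/2$ in (17) forces $|q_c|,|q_d|\le1$. Setting it to $1/3$ shows that the two charges cannot both be nonzero. Nor can both vanish: the vacuum would then be an eigenvector of $f$ and $f^\dagger$, with eigenvalue zero because $f^2=0$, contrary to $\{f,f^\dagger\}=1$.

After exchanging $f$ and $f^\dagger$ if necessary, $f$ thus removes exactly one fermion. Then $P=0$ on the vacuum, while $P=1$ on the normalized one-particle state $f^\dagger|0\rangle$. This contradicts (a). ∎

### B. Generic interactions

Theorem 1 leaves room for conserved operators that detect only clusters of fermions, such as bound pairs. We now show that these cannot be stable.

**Theorem 2.** *Fix any $t_c,t_d,W>0$, any $V$ and $H_{\rm intra}$, and any widths $s_X$ as in Sec. II. Almost surely, every operator $Q$ that is conserved by $H_g$ and has $\epsilon_R(Q)=O(R^{-3})$ is a multiple of the identity.*

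This tail condition is weaker than that of every class in the LIOM hierarchy of Ref. [6]. The idea of the proof is to vary a coupling that affects the collision but not the target.

**Lemma 6.** *Almost surely, in every sector of $H_g$ covered by Lemma 2, the following holds. For any two distinct localized eigenvectors with $|a-b|<\delta$, some translate of the packets (4) gives $S\ne0$.*

*Proof.* Fix the sector $(n,m)$. Condition on $w$ and on all couplings except those $g_Y$ for which $Y$ has $n+1$ clean and $m$ disordered sites. This fixes the Hamiltonian in the sector $(n,m)$, and hence its countably many eigenvectors. It is enough to treat one pair $\psi,\phi$. All estimates below are uniform in the remaining couplings.

Take the backward packets with $\tilde F=F\ne0$, and shift them to $u_s(x+\ell)$ and $v_s(x+\ell)$. At $x=-\ell$ both equal the nonzero Schwartz function $y(s)=\int F(E)e^{-iEs}dE$. Fix a configuration $X$ of the sector $(n,m)$. By Lemma 2, $\phi(X)\psi(X)\ne0$. For large $\ell$, put $|X_\ell\rangle=c_{-\ell}^\dagger|X\rangle$. Let $S(\mu)$ be the amplitude (8) for

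$$
H'=H_g+\mu\,|X_\ell\rangle\langle X_\ell| ,
$$

acting in the sector $(n+1,m)$. For real $\mu$ this is a shift of the single coupling $g_{X_\ell}$.

*Analyticity in $\mu$.* For $\operatorname{Im}\mu\le0$, $e^{-i\tau H'}$ is a contraction for $\tau\ge0$. The finite-time amplitudes $S_T(\mu)=\langle\Phi_T,e^{-2iTH'}\Psi_{-T}\rangle$ are thus entire in $\mu$, and uniformly bounded in the closed lower half-plane.

The new term adds $\mu|X_\ell\rangle\langle X_\ell|\Psi_s\rangle$ to $r_s$, and the analogous term with $\bar\mu$ to $\tilde r_s$. These terms involve the packets on finitely many sites, so they are integrable in $s$ by (5). Hence $S_T\to S$ locally uniformly for $\operatorname{Im}\mu\le0$.

It follows that $S(\mu)$ is bounded and continuous on the closed lower half-plane, and analytic in its interior. By the uniqueness theorem of F. and M. Riesz [28], it either vanishes identically or is nonzero for almost every real $\mu$. We now exclude the first alternative.

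*Nonvanishing.* Let $0<\mu<1$. The residuals for $H'$ are

$$
r_s=\mu\,\psi(X)\,y(s)\,|X_\ell\rangle+e_s,\qquad \tilde r_s=\mu\,\phi(X)\,y(s)\,|X_\ell\rangle+\tilde e_s .\tag{18}
$$

Here $e_s$ consists of the old residual (6) and the exchange terms, in which the incoming fermion occupies a site of $X$. By (7),

$$
\|e_s\|\le C\sum_x|u_s(x+\ell)|\,\langle x\rangle^{-3}.
$$

The right side is bounded, and tends to zero as $\ell\to\infty$ at fixed $s$. For $s\le0$ it is at most $C\langle s\rangle^{-2}$ uniformly in $\ell\geq0$, by (5) and the sentence following it. The same holds for $\tilde e_s$ with $s\ge0$. So for every fixed $T$,

$$
\int_{-\infty}^T\|e_s\|\,ds+\int_{-T}^\infty\|\tilde e_s\|\,ds\longrightarrow0\qquad(\ell\to\infty).\tag{19}
$$

Integrating (6) outside $[-T,T]$ gives

$$
|S-S_T|\le C\int_{-\infty}^{-T}\|r_s\|\,ds+C\int_T^\infty\|\tilde r_s\|\,ds .
$$

Integrating it inside $[-T,T]$, once for each packet, gives

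$$
\left|S_T-\langle\Phi_T,\Psi_T\rangle+i\int_{-T}^T\langle\Phi_s,r_s\rangle\,ds\right|\le\int_{-T}^T\|r_s\|\,ds\int_{-T}^T\|\tilde r_s\|\,ds .
$$

As $\ell\to\infty$ the exchange terms vanish, so $\langle\Phi_T,\Psi_T\rangle\to0$ and $\langle\Phi_s|X_\ell\rangle\to\phi(X)\overline{y(s)}$. Together with (18) and (19), this yields

$$
\limsup_{\ell\to\infty}\left|S(\mu)+i\mu\,\phi(X)\psi(X)\int_{-T}^T|y|^2ds\right|\le C\mu\int_{|s|>T}|y|\,ds+C\mu^2,\tag{20}
$$

with $C$ independent of $T$ and $\mu$. Choose first $T$ large, then $\mu$ small, and then $\ell$ large. This gives $S(\mu)\ne0$ for all allowed values of the remaining couplings.

For this $\ell$, the amplitude is therefore nonzero for almost every $g_{X_\ell}$, whatever the other couplings are. Fubini's theorem completes the proof. ∎

*Proof of Theorem 2.* Suppose first that $Q$ is neutral. Take it Hermitian and subtract its vacuum value. If $Q\ne0$, choose a sector $(n,m)$ that is minimal among those in which $Q$ does not vanish. By Lemma 1, $Q$ is compact there. As before, this rules out the sector $(1,0)$.

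Let $\lambda\ne0$ be an eigenvalue of $Q$ in this sector. Its eigenspace is finite-dimensional and invariant under $H_g$, so it contains an eigenvector $\psi$ of $H_g$. Lemma 1 shows that $\psi$ is localized.

By Lemma 2, there are infinitely many localized eigenvectors with energy within $\delta$ of that of $\psi$. By simplicity, each is an eigenvector of $Q$. One of them therefore has an eigenvalue different from $\lambda$. Lemma 3 now contradicts Lemma 6, so $Q=0$.

For general $Q$, each Fourier component $B$ with respect to $U(1)\times U(1)$ is conserved and obeys the same tail bound. Then $B^\dagger B$ and $BB^\dagger$ are neutral and conserved, hence scalar. If $B$ has nonzero charge, $B$ or $B^\dagger$ annihilates the vacuum, so $B=0$. Thus $Q$ is neutral. ∎

If $H_{\rm intra}=0$, one may keep in (2) only those $X$ that contain a disordered site, so that the bath by itself stays exactly clean. The sectors $(n,0)$ with $n\geq1$ are then free and have no eigenvectors, and the rest of the proof is unchanged.

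### C. Half-filled ladders and infinite temperature

The simulations of Ref. [9] use finite ladders with both chains half filled. Let $H_L$ be the restriction of $H$ or $H_g$ to an even number $L$ of rungs centered at the origin. Write $\|B\|_2$ for the normalized Hilbert–Schmidt norm, that is, the root mean square of $B$ at infinite temperature.

**Proposition 3.** *Let $Q_L$ act in the half-filled sector, commute with $H_L$, and have norm at most one. Suppose that for each $R$ there are neutral operators $Q_{L,R}$ on the rungs $|x|\le R$ with*

$$
\limsup_{L\to\infty}\|Q_L-Q_{L,R}\|_*\le\varepsilon_R .
$$

*The norm is taken in the half-filled sector, and is either*

*(a) the operator norm, with $\varepsilon_R\to0$; or*

*(b) the norm $\|\cdot\|_2$, with $\sum_R4^R\varepsilon_R<\infty$.*

*Then along a subsequence $Q_{L,R}\to Q_R$ for every $R$, and $Q_R$ converges in operator norm to a conserved quasi-local operator $Q$. Its tail is at most $\varepsilon_R$ in case (a), and at most $C\sum_{r\ge R}4^r\varepsilon_r$ in case (b).*

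*Proof.* As $L\to\infty$, every configuration of a fixed window occurs in the half-filled sector, and all occur with asymptotically equal weight. For neutral operators on that window, both sector norms therefore tend to their unrestricted values. A diagonal subsequence gives limits $Q_R$, with $\|Q_R-Q_{R'}\|_*\le\varepsilon_R+\varepsilon_{R'}$.

In case (a) these form a Cauchy sequence. In case (b) they do as well, because an operator on $2R+1$ rungs obeys

$$
\|B\|\le2^{2R+1}\|B\|_2 .\tag{21}
$$

The tail bounds follow.

Since $Q_L$ is conserved, $\|Q_R(t)-Q_R\|_2\le2\varepsilon_R+o(1)$ in the half-filled sector. At fixed $t$, Lieb–Robinson bounds [21] approximate $Q_R(t)$ by a local operator, uniformly in large $L$. So $\|Q_R(t)-Q_R\|_2\le 2\varepsilon_R$ in the infinite ladder. Letting $R\to\infty$ gives $Q(t)=Q$. ∎

For the ladder (1), case (a) and Theorem 1 give $\liminf_L\|Q_L-n_{\alpha,x}\|\ge1/2$ for every fixed site. No occupation number can be made conserved by a small dressing that is uniformly quasi-local, even within the half-filled sector.

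For the ladder (2), Theorem 2 shows that $Q_L$ approaches a multiple of the identity in two situations. These are $\varepsilon_R=O(R^{-3})$ in case (a), and

$$
\varepsilon_R=O(e^{-R/\xi}),\qquad \xi<1/\ln4,\tag{22}
$$

in case (b). By (21), an l-bit of the infinite ladder (1) whose Hilbert–Schmidt tails obey (22) would be quasi-local, so it is excluded by Theorem 1.

The value $1/\ln4$ is also the threshold of the avalanche argument [4,29], for a thermal inclusion that grows in both directions with four states per rung. That argument predicts that localization with a longer decay length is unstable. It is heuristic and plays no part in our proofs, but it addresses the range that (22) leaves open.

## V. Conclusion

We have shown that a clean chain destroys every l-bit of the disordered chain to which it is coupled, and acquires none of its own. This holds however strong the disorder and however narrow the bath band. After an arbitrarily small generic perturbation, no LIOM with $O(R^{-3})$ tails remains. The low-entanglement regime found in Ref. [9] is therefore not an MBL phase in the standard sense of Refs. [3–6]. For the same reason, an extended but nonergodic regime of the ladder could not be explained by a partial set of l-bits.

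Our results do not prove ETH, a volume law for typical eigenstates, or nonzero conductivity. They also give no relaxation time. The amplitudes that we show to be nonzero may be extremely small, which is compatible with the long-lived localization seen in Refs. [10–12].

Finally, for the unperturbed ladder (1), we have not excluded conserved operators that act as a scalar on the vacuum and all one-particle states but detect larger clusters. Such operators would not be l-bits, and Theorem 2 shows that they would be unstable. Lemma 4 does not extend directly to them, because the incoming fermion can be exchanged with a bound one. Exchange is also the known obstacle to forward dispersion relations in electron-atom scattering [30].

## References

[1] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, Phys. Rev. E **50**, 888 (1994).

[2] D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006); I. V. Gornyi, A. D. Mirlin and D. G. Polyakov, Phys. Rev. Lett. **95**, 206603 (2005).

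[3] M. Serbyn, Z. Papić and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

[4] F. Huveneers, arXiv:2609.39462.

[5] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[6] D. S. Borgnia *et al.*, arXiv:2612.43760.

[7] R. Nandkishore, arXiv:1506.05468.

[8] X. Li *et al.*, arXiv:1602.01849.

[9] K. Hyatt, J. R. Garrison, A. C. Potter and B. Bauer, arXiv:1601.07184.

[10] A. Rubio-Abadal *et al.*, Phys. Rev. X **9**, 041014 (2019).

[11] P. Brighi *et al.*, arXiv:2109.07332 and arXiv:2111.08603.

[12] P. Brighi, M. Ljubotina, D. A. Abanin and M. Serbyn, arXiv:2303.16876.

[13] P. Sierant, T. Chanda, M. Lewenstein and J. Zakrzewski, arXiv:2212.07107.

[14] W. De Roeck and F. Huveneers, arXiv:1405.3279.

[15] W. De Roeck, F. Huveneers, M. Müller and M. Schiulaz, arXiv:1506.01505.

[16] A. C. Potter and R. Vasseur, arXiv:1605.03601.

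[17] N. Shiraishi, arXiv:1803.02637; W. De Roeck, A. Hannani and R. Mehta, arXiv:2612.44921.

[18] A. Hokkyo, arXiv:2501.18400.

[19] S. Coleman and J. Mandula, Phys. Rev. **159**, 1251 (1967).

[20] H. Bethe, Ann. Phys. (Leipzig) **397**, 325 (1930); N. N. Khuri, Phys. Rev. **107**, 1148 (1957).

[21] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).

[22] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986); B. Simon, Rev. Math. Phys. **6**, 1183 (1994); V. Jakšić and Y. Last, Duke Math. J. **133**, 185 (2006).

[23] A. Y. Gordon and A. S. Kechris, Appl. Anal. **71**, 41 (1999).

[24] M. Reed and B. Simon, *Methods of Modern Mathematical Physics III*, Sec. XI.3.

[25] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[26] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

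[27] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Sec. 3.1.

[28] W. Rudin, *Real and Complex Analysis*, 3rd ed., Ch. 17.

[29] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[30] F. W. Byron Jr., F. J. de Heer and C. J. Joachain, Phys. Rev. Lett. **35**, 1147 (1975).
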